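\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hol}{\mathrm H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf The Volume Conjecture for the relative Reshetikhin-Turaev invariants of figure-$8$ knot pairs at all cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Wong and Yang's Volume Conjecture for the relative Reshetikhin-Turaev invariants of every pair $(M,K)$ whose complement is that of the figure-$8$ knot, with no restriction on the cone angle or on the volume. We also find the asymptotic expansion of the invariants, and show that they do not grow exponentially at the angles where no hyperbolic cone metric exists.
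\end{abstract}

\section{Introduction}

Wong and Yang \cite{WY1} extended the Chen-Yang Volume Conjecture \cite{CY} to closed $3$-manifolds containing a colored framed link. The colors prescribe cone angles along the link, and the invariants at the root of unity $e^{2\pi i/r}$ should detect the resulting cone metric. For a knot, the conjecture reads as follows.

\begin{conjecture}[\cite{WY1}]\label{VC}
Let $K$ be a framed hyperbolic knot in a closed oriented $3$-manifold $M$. For odd $r$, let $m^{(r)}\in\{0,\dots,r-2\}$ be colors such that $|2\pi-4\pi m^{(r)}/r|$ converges to $\theta$. If $M_{K_\theta}$ is a hyperbolic cone metric on $M$ with singular locus $K$ and cone angle $\theta$, then for suitable branches of the logarithm
\begin{equation}\label{limit}
\lim_{r\to\infty}\frac{4\pi}{r}\log\RT_r(M,K,m^{(r)})=\Vol(M_{K_\theta})+i\,\CS(M_{K_\theta})\pmod{i\pi^2\mathbb Z}.
\end{equation}
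\end{conjecture}

We call $(M,K)$ a \emph{figure-$8$ pair} if $M\setminus K\cong S^3\setminus K_{4_1}$. Then $M$ is the $\frac pq$-surgery on $K_{4_1}$ and $K$ is the core of the surgery. We take $q\geqslant1$ or $(p,q)=(1,0)$. The main theorem of \cite{WY2} establishes Conjecture \ref{VC} for these pairs under the hypothesis
\begin{equation}\label{half}
\Vol(M_{K_\theta})>\tfrac12\Vol(S^3\setminus K_{4_1}).
\end{equation}
This hypothesis fails near $\theta=2\pi$ for the slopes $0,\pm1,\dots,\pm5$. For $M=S^3$ it means $\theta<1.2002\ldots$, whereas the cone metric is hyperbolic for $\theta<\frac{2\pi}3=2.0943\ldots$. Kakuta \cite{Ka} recently proved the real part of (\ref{limit}) in $S^3$ for $\theta<1.7647\ldots$; angles near $0$ had been studied in \cite{DKY,WA}. The color $m=0$ in a hyperbolic $M$ is treated by Ohtsuki \cite{O} for integral slopes and by Wong and Yang \cite{WY0} for all slopes. For results on fundamental shadow links, see \cite{WY1,MWYY}.

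Our main result removes every restriction for figure-$8$ pairs. Let
$$\Theta=\begin{cases}[0,\frac{2\pi}3)&\text{if }q=0,\\ [0,2\pi)&\text{if }q=1\text{ and }|p|\leqslant4,\\ [0,2\pi]&\text{otherwise.}\end{cases}$$
As Section \ref{geometry} confirms, this is exactly the set of angles in $[0,2\pi]$ at which a hyperbolic cone metric exists. The angle $0$ stands for the complete metric.

\begin{theorem}\label{main}
Conjecture \ref{VC} holds for every figure-$8$ pair, every framing and every cone angle. More precisely, (\ref{limit}) holds if $\theta\in\Theta$, and if $\theta\in[0,2\pi]\setminus\Theta$, then
$$\limsup_{r\to\infty}\frac{4\pi}r\log\big|\RT_r(M,K,m^{(r)})\big|\leqslant0.$$
\end{theorem}

The first part comes from a finer statement. Write the logarithmic holonomy of the meridian of $K_{4_1}$ in $M_{K_\theta}$ as $-iz$, and let
$$\varphi=\arccos\big(\cos z-\tfrac12\big),\qquad\tau(\theta)=q(4\cos z-1)-ip\sin\varphi.$$
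Up to sign, $\tau$ is the adjoint Reidemeister torsion (Remark \ref{torsion}). A \emph{phase} is a sequence $\omega_r=e^{\pi i(j_1r/4+j_2/4+j_3/r)}$, where $j_1,j_2,j_3$ are integers independent of $r$ and of the color.

\begin{theorem}\label{expansion}
Suppose that $\theta_r=|2\pi-4\pi(m^{(r)}+1)/r|$ converges to $\theta\in\Theta$. Then for a phase $\omega_r$ and a branch of $\sqrt\tau$ near $\theta$,
$$\RT_r(M,K,m^{(r)})=\frac{\omega_r\,\epsilon_r}{2\sqrt{\tau(\theta_r)}}\,e^{\frac r{4\pi}\left(\Vol(M_{K_{\theta_r}})+i\CS(M_{K_{\theta_r}})\right)}\Big(1+O\Big(\frac1r\Big)\Big).$$
\begin{enumerate}[(1)]
\item If $\theta<2\pi$, then $\epsilon_r=1$, and the last factor has a complete asymptotic expansion $1+\sum_{j\geqslant1}d_j(\theta_r)r^{-j}$ with real analytic $d_j$.
\item If $\theta=2\pi$, then $\epsilon_r=1-e^{-N_r\ell}$, where $N_r=\min\{m^{(r)}+1,\,r-1-m^{(r)}\}$ and $\ell$ is the complex length of the framed geodesic $K$ in $M$.
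\end{enumerate}
\end{theorem}

\noindent\textbf{Outline of the proof.} As in \cite{O,WY0,WY2}, we combine the quantum dilogarithm, Poisson summation and the saddle point method. In \cite{WY2}, hypothesis (\ref{half}) comes from discarding terms of a multiple sum that are exponentially large. We keep all errors polynomial in $r$, since the volume can be arbitrarily small.

In Proposition \ref{SG} we show that the colored Jones polynomial agrees, up to such an error, with one holomorphic function $G$ of the color. We sum by residues, as Andersen and Hansen \cite{AH} do, and our integrals are relatives of the state integrals in \cite{AK,GGMW}. In Proposition \ref{PL} we subtract a controlled piece from $G$ and bound the rest sharply on a half-strip. By the Phragm\'en-Lindel\"of principle, only the boundary has to be examined. Proposition \ref{Poisson} writes the invariants of $(M,K)$ as a sum of Fourier coefficients of $G$, which are integrals in one variable. Section \ref{geometry} identifies their critical points with the cone metrics, following \cite{WY2}. The contour through the critical point is obtained in Lemma \ref{contour} from the topology of the level sets of a harmonic function, and this works however small the volume is. Section \ref{Asy} then completes the proof.

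\section{Preliminaries}

Throughout, $r$ is a large odd integer and
$$h=\frac{4\pi}r,\qquad b=\re z,\qquad a=\im z.$$
We write $X\lesssim Y$ if $|X|\leqslant Cr^CY$ for a constant $C$ independent of $r$ and of the variables involved. Logarithms are principal unless stated otherwise.

\subsection{Relative Reshetikhin-Turaev invariants}\label{RRT}

We use the Kauffman bracket at $e^{\pi i/r}$ \cite{BHMV,Li}. Let $e_n$ be the Chebyshev colors, and let
$$[n]=\frac{\sin(2\pi n/r)}{\sin(2\pi/r)},\qquad\varrho_r=\frac{\sin(2\pi/r)}{\sqrt r},\qquad\Omega_r=\varrho_r\sum_{n=0}^{r-2}(-1)^n[n+1]e_n.$$
If $M$ is the surgery on a framed link $L$ of signature $\sigma$, then
$$\RT_r(M,K,m)=\varrho_r\langle e_m,\Omega_r,\dots,\Omega_r\rangle_{K\cup L}\,\langle\Omega_r\rangle_{U_+}^{-\sigma}.$$
Here $U_+$ is the $1$-framed unknot, and $\langle\Omega_r\rangle_{U_+}=e^{-\pi i(3/r+(r+1)/4)}$ is a phase. This is the normalization of \cite{WY0}. The one in \cite{WY2} differs by a factor independent of $r$.

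A positive twist multiplies $e_n$ by $(-1)^ne^{\pi in(n+2)/r}$. Encircling $e_n$ by $e_{n'}$ multiplies it by $(-1)^{n'}[(n+1)(n'+1)]/[n+1]$. With the zero framing, Habiro's formula \cite{Ha,Ma} reads
\begin{equation}\label{Habiro}
\langle e_{N-1}\rangle_{K_{4_1}}=(-1)^{N-1}[N]\sum_{n=0}^{N-1}\prod_{j=1}^n(2\cos hN-2\cos hj).
\end{equation}

\subsection{Hyperbolic cone manifolds}\label{cone}

Let $u,v$ be the meridian and longitude of $K_{4_1}$. The meridian of $K$ is $\mu=pu+qv$, and its framing is a curve $\gamma=p'u+q'v$ with $pq'-qp'=1$. Thurston \cite[Chapter 4]{T} showed that $M$ is hyperbolic if and only if $2\pi\in\Theta$.

His triangulation of $S^3\setminus K_{4_1}$ has two ideal tetrahedra, each containing both edges. With the conventions of \cite[Section 6]{WY2}, the edge equation and the logarithmic holonomies in terms of the shapes $A,B$ are
\begin{equation}\label{glue}
\begin{gathered}
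\log A+2\log(1-A^{-1})+\log B+2\log(1-B^{-1})=2\pi i,\\
\Hol(u)=-\log(1-B)-\log(1-A^{-1}),\qquad\Hol(v)=2\pi i-2\log A-4\log(1-A^{-1}).
\end{gathered}
\end{equation}
A solution with $\im A,\im B>0$ and $\Hol(\mu)=i\theta$ defines a hyperbolic cone metric $M_{K_\theta}$. Its volume is $D(A)+D(B)$, where $D$ is the Bloch-Wigner function. Orientations are such that $\im(\Hol(v)/\Hol(u))>0$ near the complete structure. So in any cone metric with $\Hol(\mu)=i\theta$ and $\theta>0$, the number $-\re\Hol(\gamma)$ is the length of $K$. When $\theta=2\pi$, the complex length is $\ell=-\Hol(\gamma)$. For $q=0$, hyperbolic cone metrics exist for all $\theta<\frac{2\pi}3$ by \cite{HLM}.

Let $\Phi$ be the Neumann-Zagier potential \cite{NZ}, determined by $d\Phi/d\Hol(u)=\Hol(v)/2$ and $\Phi(0)=i\Vol(S^3\setminus K_{4_1})$. The Chern-Simons invariant is defined in \cite[Section 2.2]{WY2} by
\begin{equation}\label{VCS}
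\Vol(M_{K_\theta})+i\,\CS(M_{K_\theta})=\frac{\Phi(\Hol(u))}i-\frac{\Hol(u)\Hol(v)}{4i}+\frac{\theta\,\Hol(\gamma)}4.
\end{equation}
We continue $\Phi$ analytically from the complete structure, so that $\CS$ is a real number.

\subsection{Dilogarithm and Clausen functions}

For $0<\re w<2\pi$ let $\Cl(w)=-\int_\pi^w\log(2\sin\frac x2)\,dx$. Its real part is the restriction of the continuous function on $\mathbb C$
$$\lambda(w)=\im\mathrm{Li}_2\big(e^{is-|t|}\big)+\tfrac12(\pi-s)|t|,\qquad w=s+it.$$
From this formula,
\begin{equation}\label{sym}
\lambda(\bar w)=\lambda(w)=-\lambda(2\pi-w),\qquad\lambda(w+2\pi)=\lambda(w)-\pi|t|,\qquad\lambda(it)=\tfrac\pi2|t|.
\end{equation}
We have $\partial_s\lambda=-\log|2\sin\frac w2|=-\frac{|t|}2-\log|1-e^{is-|t|}|$ and $|\sin\frac s2|\leqslant|1-e^{is-|t|}|\leqslant2$. Hence, uniformly in $w$,
\begin{equation}\label{shift}
\lambda(w+\delta)=\lambda(w)-\tfrac12\delta|t|+O(h\log r)\qquad(0\leqslant\delta\leqslant h).
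\end{equation}
In the strip, $\partial_t\lambda=\arg(2\sin\frac w2)$ and $\Cl''=-\frac12\cot\frac w2$. This gives the following facts.
\begin{enumerate}[(a)]
\item For $0\leqslant s\leqslant\pi$, $\lambda$ is a nondecreasing $\frac\pi2$-Lipschitz function of $|t|$.
\item For $0<s\leqslant\pi$, $\lambda$ is concave in $s$ and convex in $t$, strictly so when $s<\pi$.
\item For $0<s<2\pi$, $\lambda-t\,\partial_t\lambda=D(e^{iw})$.
\end{enumerate}

\subsection{Quantum dilogarithm functions}

We use Faddeev's function \cite{F} in the form of a double sine function \cite{KK}:
$$E(w)=\exp\int_0^\infty\Big(\frac{\sinh((w-\pi)x)}{2\sinh(hx/2)\sinh(\pi x)}-\frac{w-\pi}{\pi hx}\Big)\frac{dx}x,\qquad|\re w-\pi|<\pi+\tfrac h2.$$
It extends meromorphically to $\mathbb C$, is real on $\mathbb R$, and satisfies
\begin{equation}\label{FE}
\frac{E(w-\frac h2)}{E(w+\frac h2)}=2\sin\frac w2,\qquad\frac{E(w)}{E(w+2\pi)}=2\cos\frac{\pi w}h,\qquad E(w)E(2\pi-w)=1.
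\end{equation}
Its zeros are at $-h(j+\frac12)-2\pi k$ and its poles are at $2\pi+h(j+\frac12)+2\pi k$, for integers $j,k\geqslant0$.

\begin{lemma}\label{E}
\begin{enumerate}[(1)]
\item If $-2\pi\leqslant\re w\leqslant4\pi$ and $w$ has distance at least $h/8$ from the poles, then $|E(w)|\leqslant Ce^{\lambda(w)/h}$ with an absolute constant $C$.
\item Locally uniformly on $0<\re w<2\pi$, we have $\log E(w)\sim\Cl(w)/h+\sum_{j\geqslant1}E_j(w)h^{2j-1}$ with holomorphic $E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $2\sinh(hx/2)$ by $hx$ in the integral gives $\Cl(w)/h$. So for $0\leqslant\re w\leqslant2\pi$,
$$\log E(w)-\frac{\Cl(w)}h=\int_0^\infty\frac{\sinh((w-\pi)x)}{\sinh(\pi x)}\,\psi(hx)\,\frac{dx}x,\qquad\psi(x)=\frac1{2\sinh(x/2)}-\frac1x.$$
Taylor's formula for the odd function $\psi$ gives (2). The real part of the first factor of the integrand lies in $[-1,1]$, and $\int_0^\infty|\psi(x)|\,dx/x<\infty$. This proves (1) on the closed strip. The second equation of (\ref{FE}) and (\ref{sym}) extend it to the two adjacent strips.
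\end{proof}

\section{Computation of the invariants of $(S^3,K_{4_1})$}

To a color $m$ we attach $\nu=\frac r2-(m+1)\in\mathbb Z+\frac12$, so that $\theta_r=h|\nu|$. Define
$$T(y,z)=E(y+z)E(y-z),\qquad S(z)=\sum_{y\in h\mathbb Z,\ |z|<y<2\pi}T(y,z),\qquad G(z)=\frac1h\int_0^\pi T(y,z)\,dy.$$
The sum $S$ is used only for $z\in h(\mathbb Z+\frac12)$. The function $G$ is even, holomorphic on $|b|<\pi+\frac h2$, and real for real $z$.

\begin{proposition}\label{formula}
With the zero framing, $\RT_r(S^3,K_{4_1},m)=(-1)^{\frac{r+1}2}r^{-\frac12}S(h\nu)$.
\end{proposition}

\begin{proof}
Let $N=m+1$. Formula (\ref{Habiro}) is unchanged by $N\mapsto r-N$, so we may assume $z=h\nu=2\pi-hN>0$. Let $y_n=2\pi-h(n+\frac12)$. By (\ref{FE}),
$$\frac{T(y_j,z)}{T(y_{j-1},z)}=2\cos z-2\cos hj,\qquad T(y_0,z)=\frac{\sin(z/2)}{\sin(\pi z/h)}.$$
The points $y_0,\dots,y_{N-1}$ are those of $h\mathbb Z$ in $(z,2\pi)$. Finally $[N]=\sin\frac z2/\sin\frac h2$ and $\sin(\pi z/h)=(-1)^{N+\frac{r-1}2}$.
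\end{proof}

\begin{proposition}\label{SG}
Let $z\in h(\mathbb Z+\frac12)$. Then $S(z)-G(z)\lesssim1$ if $0<z<\pi$, and $S(z)\lesssim1$ if $\pi<z<2\pi$.
\end{proposition}

To prepare the proof, let $Q=\{0\leqslant b\leqslant\pi,\ a\geqslant0\}$ and $x_0=\pi+\frac h8$. For fixed $r$ and $z$, Lemma \ref{E} gives
\begin{equation}\label{decay}
h\log|T(y,z)|\leqslant(\pi-\re y)|\im y|+O(1)\qquad(|\im y|\to\infty,\ 0\leqslant\re y\leqslant2\pi).
\end{equation}
For $z\in Q$, $\eta\in\mathbb R$ and $0\leqslant\delta\leqslant\frac h4$, Lemma \ref{E}, (\ref{sym}) and (\ref{shift}) give
\begin{equation}\label{line}
T(\pi+\delta+i\eta,z)\lesssim e^{(\Delta-\delta|\eta|)/h},\qquad\Delta=\lambda(\pi-b+i(\eta-a))-\lambda(\pi-b+i(\eta+a)).
\end{equation}
Here $\Delta=0$ if $a=0$, and $\Delta\leqslant0$ if $\eta\geqslant0$ by (a). If $b=\pi$, then $\Delta=-\pi\operatorname{sgn}(\eta)\min\{|\eta|,a\}$.

Let $k(y)=1/(1+e^{2\pi i(y-z)/h})$. Let $\Lambda$ be the path from $\pi$ to $x_0$ and then up to $x_0+i\infty$. For $z\in Q$ define
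$$R(z)=\frac1h\Big(\int_{-i\infty}^0Tk\,dy-\int_0^{i\infty}T(1-k)\,dy+\int_\Lambda T\,dy\Big),\qquad G_+=G+R.$$

\begin{lemma}\label{R}
\begin{enumerate}[(1)]
\item $R$ is continuous on $Q$, holomorphic in its interior, and $R(z)\lesssim(1+a)e^{\pi a/h}$.
\item Let $x\in\{\pi+\frac h8,\pi+\frac h4\}$ have distance at least $\frac h{16}$ from $b+h(\mathbb Z+\frac12)$; one of the two values does. Then
\begin{equation}\label{residue}
G_+(z)=\sum_{j\geqslant0,\ b+h(j+\frac12)<x}T\big(z+h(j+\tfrac12),z\big)+\frac1h\int_{x-i\infty}^{x+i\infty}Tk\,dy,
\end{equation}
and $|k(x+i\eta)|\leqslant C\min\{1,e^{2\pi(\eta-a)/h}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{FE}), $Tk$ and $T(1-k)$ equal $e^{\mp\pi i(y-z)/h}E(y+z)E(y-z+2\pi)$ respectively. At $y=i\eta$ both arguments of $E$ have real part in $[0,2\pi]$. The sum of their $\lambda$-values is
$$\lambda(b+i(\eta+a))-\lambda(b+i(\eta-a))\leqslant\pi\min\{|\eta|,a\}$$
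by (a). Hence $|Tk|\leqslant Ce^{-\pi|\eta|/h}$ for $\eta\leqslant0$, and $|T(1-k)|\leqslant Ce^{\pi(a-\max\{\eta-a,0\})/h}$ for $\eta\geqslant0$. The integral over $\Lambda$ is $\lesssim1$ by (\ref{line}). All three integrals converge locally uniformly in $z$, and (1) follows.

In the strip $0\leqslant\re y\leqslant x$ the function $T$ is holomorphic. The poles of $Tk$ there are the points $z+h(j+\frac12)$ with $j\geqslant0$, and its residues are $-hT/(2\pi i)$. Let $\mathcal C$ be the path $-i\infty\to i(a+1)\to x+i(a+1)\to x+i\infty$. Write $k=1-(1-k)$ on the part of $\mathcal C$ after $0$. By (\ref{decay}), the path for $T$ can be moved to $[0,\pi]\cup\Lambda$, and the path for $T(1-k)$ to $[0,i\infty)$. Thus $hG_+=\int_{\mathcal C}Tk\,dy$. Moving $\mathcal C$ to the line $\re y=x$ gives (\ref{residue}). The bound on $k$ is immediate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SG}]
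Note that $x_0$ has distance $\frac h8$ from $\frac h2\mathbb Z$. We first show that for all lattice points $z\in(0,2\pi)$,
\begin{equation}\label{alternating}
\sum_{y\in h\mathbb Z,\ x_0<y<2\pi}T(y,z)\lesssim1.
\end{equation}
The poles of $T$ in $x_0\leqslant\re y\leqslant2\pi$ are simple and lie in $h(\mathbb Z+\frac12)$, where $\cot(\pi y/h)$ vanishes. By (\ref{decay}), the sum is therefore $\frac1{2ih}$ times the difference of the integrals of $T\cot(\pi y/h)$ over the lines $\re y=2\pi$ and $\re y=x_0$. On the first line, (\ref{FE}) gives
$$|T(2\pi+i\eta,z)|=\frac1{|2\cos(\pi(z+i\eta)/h)|},$$
so the integrand has modulus $1/(2\cosh(\pi\eta/h))$. On the second line the cotangent is bounded. Also $T\lesssim e^{-|\eta|/8}$ there, by Lemma \ref{E}, (\ref{shift}) and $\lambda(\pi+z+i\eta)+\lambda(\pi-z+i\eta)=0$. This proves (\ref{alternating}).

If $z>\pi$, the sum in (\ref{alternating}) is $S(z)$, because its terms with $y<z$ vanish. If $z<\pi$, the remaining terms of $S(z)$ form the sum in (\ref{residue}) with $x=x_0$. By (\ref{line}) and Lemma \ref{R}, that sum differs from $G(z)$ by $\lesssim1$.
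\end{proof}

\section{Estimates in the complex domain}

\subsection{The potential function}

Let $\kappa=\operatorname{arccosh}\frac32$. Let $\mathcal D$ be the strip $|b|<\pi$ with the real points $|z|\geqslant\frac{2\pi}3$ and the imaginary points $|z|\geqslant\kappa$ removed. This is the part of the strip where $\cos z-\frac12\notin(-\infty,-1]\cup[1,\infty)$. So
$$\varphi(z)=\arccos\big(\cos z-\tfrac12\big),\qquad0<\re\varphi<\pi,$$
is an even holomorphic function on $\mathcal D$.

If $\re\varphi=b>0$, comparing the imaginary parts of $\cos\varphi$ and $\cos z$ gives $\varphi=z$, which is impossible. By evenness and connectedness, $\re\varphi>|b|$. We can therefore define
$$U(z)=\Cl(\varphi+z)+\Cl(\varphi-z).$$
This function is even and satisfies $U(\bar z)=\overline{U(z)}$. Since $4\sin\frac{\varphi+z}2\sin\frac{\varphi-z}2=1$, differentiation gives
\begin{equation}\label{U'}
U'=2\log\Big(2\sin\frac{\varphi-z}2\Big)=-2\log\Big(2\sin\frac{\varphi+z}2\Big),\qquad U''=-\frac{4\cos z-1}{2\sin\varphi}.
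\end{equation}
Both sines have positive real part, so $|\im U'|\leqslant\pi$. Put $F(y,z)=\lambda(y+z)+\lambda(y-z)$, so that $\re U=F(\varphi,z)$.

\begin{lemma}\label{U}
The functions $\re U$ and $U'$ extend continuously from the interior of $Q$ to $Q$, and have the following properties.
\begin{enumerate}[(1)]
\item On $[0,\pi]$, $\re U(b)=\max_{b\leqslant y\leqslant\pi}F(y,b)$. It vanishes on $[\frac{2\pi}3,\pi]$, and $U'<0$ on $(0,\frac{2\pi}3)$.
\item $\re U(\pi+ia)=-\pi a$.
\item $\re U(ia)=\max_{0\leqslant y\leqslant\pi}F(y,ia)$. It exceeds $\pi a$ for $a<\kappa$ and equals $\pi a$ for $a\geqslant\kappa$.
\item For $a\geqslant\kappa$, $U'(ia)=-l(a)-\pi i$, where $0\leqslant l(a)<2a$, and $l(a)=0$ only for $a=\kappa$.
\item As $a\to\infty$ in $Q$, we have uniformly $\varphi-z\to0$, $\re U=(\pi-2b)a+o(1)$ and $U'=2iz-\pi i+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inside $Q$ we have $\im\varphi>0$, and $\varphi$ extends continuously to $Q$. Its boundary values include
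\begin{itemize}
\item $\pi+i\psi$ with $\psi\geqslant0$ on $[\frac{2\pi}3,\pi]$;
\item $\pi+i\psi$ with $\psi>a$ on $b=\pi$;
\item $i\psi$ with $0\leqslant\psi<a$ at $z=ia$, $a\geqslant\kappa$.
\end{itemize}
By (\ref{sym}), $\re U$ equals $0$, $-\pi a$ and $\pi a$ there respectively. The descriptions as maxima follow from $\partial_yF=-\log(2\cos z-2\cos y)$, $F(\pi,b)=0$ and $F(0,ia)=\pi a$. The sign of $U'$ in (1) follows from (\ref{U'}). So does (4), with $l=2\log(2\sinh\frac{a+\psi}2)$, because $4\sinh\frac{a+\psi}2\sinh\frac{a-\psi}2=1$. For (5), the bound $|\sin\frac{\varphi+z}2|\geqslant\sinh\frac a2$ gives $\varphi-z=O(e^{-a/2})$. Substitute this in $\lambda$ and in (\ref{U'}).
\end{proof}

By symmetry, $\re U$ is continuous on the whole closed strip $|b|\leqslant\pi$.

\subsection{Growth and asymptotic expansion}

\begin{proposition}\label{PL}
On $Q$ we have $G_+(z)\lesssim(1+a)e^{\re U(z)/h}$.
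\end{proposition}

\begin{proof}
We check the three sides of $Q$.

For $z=ia$, Lemmas \ref{E} and \ref{U} (3) give $G\lesssim e^{\re U/h}$. The term $R$ obeys the required bound because $\pi a\leqslant\re U$.

For real $z$, use (\ref{residue}). Each term of the sum is $\lesssim e^{\re U/h}$ by Lemma \ref{U} (1) and (\ref{shift}). The integral is $\lesssim1$ by (\ref{line}), and $\re U\geqslant0$.

For $z=\pi+ia$, the sum in (\ref{residue}) is empty. For every real $\eta$,
$$-\pi\operatorname{sgn}(\eta)\min\{|\eta|,a\}+2\pi\min\{0,\eta-a\}\leqslant-\pi a.$$
So by (\ref{line}) the integral is $\lesssim e^{-\pi a/h}=e^{\re U/h}$.

Thus $G_+e^{-U/h}/(1+z)$ is $\lesssim1$ on $\partial Q$. It is holomorphic inside $Q$ and its modulus is continuous on $Q$. For fixed $r$ it grows at most exponentially in $a$, by Lemmas \ref{E} and \ref{R}. The Phragm\'en-Lindel\"of principle for a half-strip finishes the proof.
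\end{proof}

On the upper half-strip, let $\widetilde G(z)=G_+(z)$ for $b\geqslant0$ and $\widetilde G(z)=\overline{G_+(-\bar z)}$ for $b<0$. Since $G(z)=\overline{G(-\bar z)}$, we have
\begin{equation}\label{split}
\widetilde G\lesssim(1+a)e^{\re U/h},\qquad G-\widetilde G\lesssim(1+a)e^{\pi a/h}.
\end{equation}
Let $\mathcal D_0$ be the component of $\{z\in\mathcal D:\re U>\pi|a|\}$ containing $0$. By Lemma \ref{U}, it contains all real and all imaginary points of $\mathcal D$.

\begin{proposition}\label{Gexp}
There are holomorphic functions $c_j$ on $\mathcal D$, with $c_0=\sqrt{\pi/\sin\varphi}$, such that
$$h^{-\frac12}e^{U(z)/h}\sum_{j\geqslant0}c_j(z)h^j$$
is the asymptotic expansion of $G$ locally uniformly on $\mathcal D_0$, and of $\widetilde G$ locally uniformly on $\mathcal D\cap\{a>0\}$.
\end{proposition}

\begin{proof}
The function $F(y,0)$ has a unique maximum on $[0,\pi]$, at $y=\frac\pi3$. The function $\Cl(y+z)+\Cl(y-z)$ of $y$ has the critical point $\varphi(z)$, with second derivative $-2\sin\varphi$. So Lemma \ref{E} and the saddle point method give the expansion of $G$ on a small disk about $0$. Each $c_j/c_0$ is a polynomial in $1/\sin\varphi$ and in derivatives of $\Cl$ and the $E_n$ at $\varphi\pm z$. As $\re\sin\varphi>0$, all $c_j$ are holomorphic on $\mathcal D$.

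We propagate the expansion by the two-constants theorem. For a disk $B_0$ and a compact set $B_1$ in a domain $O$, there are $\alpha\in(0,1)$ and a compact $B_2\subset O$ such that
$$\sup_{B_1}|f|\leqslant\big(\sup_{B_0}|f|\big)^\alpha\big(\sup_{B_2}|f|\big)^{1-\alpha}$$
for all holomorphic $f$ on $O$. Take $O=\mathcal D_0$ and $f=h^{1/2}Ge^{-U/h}-\sum_{j<n}c_jh^j$. Then $f=O(h^n)$ on the small disk, and $f\lesssim1$ on $B_2$ by (\ref{split}) and evenness. So $f=O(h^{\alpha n-C})$ on $B_1$, with $C$ independent of $n$. Since $n$ is arbitrary, the expansion of $G$ holds on $\mathcal D_0$.

By (\ref{split}), $\widetilde G$ has the same expansion on $\mathcal D_0\cap\{a>0\}$. Now repeat the argument for $\widetilde G$ on each of the domains $\{0<\pm b<\pi,\ a>0\}$.
\end{proof}

\section{Poisson summation formula}

Assume $q\geqslant1$. Let $c=\frac{5\pi}6$. Fix a smooth even function $\chi$ which equals $1$ on $[-c,c]$ and has support in $(-\pi,\pi)$. For real $\zeta$, define
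$$\mathbf e_\zeta(z)=\exp\frac{i(pz^2+2\zeta z+q'\zeta^2)}{4qh},\qquad I(\zeta)=\int_{\mathbb R}\chi(z)G(z)\mathbf e_\zeta(z)\,dz.$$
The function $I$ is even.

\begin{proposition}\label{Poisson}
There is a phase $\omega_r$ such that, uniformly in the color,
$$\RT_r(M,K,m)-\frac{\omega_r}{4\pi\sqrt q}\sum_{k\in\mathbb Z}(-1)^kI(\theta_r+4\pi k)\lesssim1.$$
\end{proposition}

\begin{proof}
We treat the Gauss sums by Poisson summation, as in \cite{J,WY0}. Consider functions on $\mathbb Z+\frac12$ with $f(\nu+r)=-f(\nu)$, and the unitary operators
$$(\mathsf Tf)(\nu)=e^{\pi i\nu^2/r}f(\nu),\qquad(\mathsf Sf)(\xi)=r^{-\frac12}\sum_{\nu\bmod r}e^{2\pi i\nu\xi/r}f(\nu).$$
Let $f_0$ be the even function of this kind with $f_0(\nu)=S(h\nu)$ for $|\nu|<\frac r2$. In the variable $\nu$, the twist eigenvalue is $-e^{-\pi i(r/4+1/r)}e^{\pi i\nu^2/r}$, and
$$\varrho_r(-1)^{n+n'}[(n+1)(n'+1)]=(-1)^{\frac{r+1}2}r^{-\frac12}\cos(2\pi\nu\nu'/r).$$

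Write $p/q=n_l-1/(n_{l-1}-\cdots-1/n_1)$ with $n_j\geqslant2$ for $1\leqslant j<l$. Present $(M,K)$ by a chain of knots with framings $n_l,\dots,n_0$. The first knot is $K_{4_1}$, each later one is a meridian of its predecessor, and the last is $K$. Start from $(\mu,\gamma)=(u,n_lu+v)$. Adding a meridian with framing $n$ replaces $(\mu,\gamma)$ by $(\gamma,n\gamma-\mu)$, so a suitable $n_0$ gives the prescribed framing. By Section \ref{RRT} and Proposition \ref{formula}, $\RT_r(M,K,m)$ is a phase times
$$r^{-\frac12}(\mathsf Mf_0)(|\nu|),\qquad\mathsf M=\mathsf T^{n_0}\mathsf S\mathsf T^{n_1}\cdots\mathsf S\mathsf T^{n_l}.$$

Define $\mathsf T$ and $\mathsf S$ on Schwartz functions on $\mathbb R$ by the same formulas, with an integral over $\mathbb R$ in place of the sum. Let $(\mathsf Pg)(\nu)=\sum_k(-1)^kg(\nu+kr)$ for $\nu\in\mathbb Z+\frac12$. Then $\mathsf{PT}=\mathsf{TP}$, and $\mathsf{PS}=\mathsf{SP}$ is the Poisson summation formula.

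Take $g(\nu)=\chi(h\nu)G(h\nu)$. By (\ref{split}), $G\lesssim1$ on $[\frac{2\pi}3,\pi]$. So Proposition \ref{SG} gives $f_0-\mathsf Pg\lesssim1$. By unitarity, $\mathsf Mf_0-\mathsf{PM}g\lesssim1$.

Finally, up to a constant eighth root of unity,
$$(\mathsf Mg)(\xi)=(rq)^{-\frac12}\int_{\mathbb R}g(\nu)e^{\pi i(p\nu^2+2\nu\xi+q'\xi^2)/(qr)}\,d\nu=\frac{I(h\xi)}{h\sqrt{rq}}.$$
This is clear for $l=1$. Applying one more $\mathsf T^n\mathsf S$ and evaluating a Fresnel integral replaces $(p,q,q')$ by $(p',q',nq'-q)$, in agreement with the rule for $(\mu,\gamma)$. All values of $q$ that occur are positive, and the sign of the cross term is immaterial because $g$ is even. Since $rh=4\pi$, the result follows.
\end{proof}

\section{Geometry of the critical points}\label{geometry}

Let $P=\{z\in\mathcal D:\re(\varphi\pm z)<\pi\}$, a subset of $\{|b|<\frac\pi2\}$. As in \cite[Lemma 6.1]{WY2}, take
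\begin{equation}\label{shapes}
A=e^{i(\varphi-z)},\qquad B=e^{i(\varphi+z)}.
\end{equation}
For $z\in P$ these shapes lie in the upper half-plane. By (\ref{U'}) they solve the edge equation in (\ref{glue}), and
$$\Hol(u)=-iz,\qquad\Hol(v)=-2U'(z),\qquad\Phi(\Hol(u))=iU(z).$$
On $P$ we have $\re U''<0$. Indeed, $4/U''=1/\Cl''(\varphi+z)+1/\Cl''(\varphi-z)$, and both terms have negative real part.

For $q=0$ put $z(\theta)=-\theta$. The right side of (\ref{VCS}) is then $U(\theta)+ip'\theta^2/4$. For $q\geqslant1$ define
$$W_\zeta(z)=U(z)+\frac{i(pz^2+2\zeta z+q'\zeta^2)}{4q}.$$
Then $W_\zeta'=0$ is the equation $\Hol(\mu)=i\zeta$. At such a point
\begin{equation}\label{Hess}
\Hol(\gamma)=\frac{i(z+q'\zeta)}q,\qquad W_\zeta''=-\frac{q(4\cos z-1)-ip\sin\varphi}{2q\sin\varphi},
\end{equation}
and substitution shows that $W_\zeta(z)$ equals the right side of (\ref{VCS}) with $\theta=\zeta$. We assume $q\geqslant1$ until Proposition \ref{all}.

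\begin{lemma}\label{flat}
Let $z\in\mathcal D$ be a critical point of $W_\zeta$, with $\zeta$ real. If $\re(\varphi+z)=\pi$ or $\re(\varphi-z)=\pi$, then $|\zeta|>2\pi$.
\end{lemma}

\begin{proof}
By symmetry assume $\varphi+z=\pi+it$. Then $\sin\frac{\varphi-z}2=1/(4\cosh\frac t2)$, so $\varphi-z$ is real and at most $2\arcsin\frac14$. Hence $t=2a$, $b\geqslant\arccos\frac14>\frac{2\pi}5$, and $U'=-2\log(2\cosh a)$. The real part of $W_\zeta'=0$ gives $|pa|=4q\log(2\cosh a)>4q|a|$, so $|p|\geqslant5$. The imaginary part gives $|\zeta|=|p|b>2\pi$.
\end{proof}

The next result is due to Thurston and Hodgson \cite{T,H}. We include a proof of the form that we need.

\begin{proposition}\label{exist}
There is a real analytic path $z(\theta)\in P$ of critical points of $W_\theta$, defined on a neighborhood of $\Theta$, with $z(0)=0$ and $\im z(\theta)>0$ for $\theta>0$. The function
$$\mathcal W(\theta)=W_\theta(z(\theta))=\Vol(M_{K_\theta})+i\,\CS(M_{K_\theta})$$
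satisfies $\mathcal W'=\Hol(\gamma)/2$. Its real part $V(\theta)$ is positive and strictly decreasing on $\Theta$. If $2\pi\notin\Theta$, then $V(\theta)\to0$ as $\theta\to2\pi$.
\end{proposition}

\begin{proof}
Since $\re W''<0$ on $P$, the implicit function theorem continues $z(0)=0$ in $P$ over a maximal interval $[0,\theta_*)$. Moreover $z'=-i/(2qW'')$ has positive imaginary part. Differentiating gives $\mathcal W'=\Hol(\gamma)/2$ and $V'=-\im z/(2q)$.

Suppose $\theta_*\leqslant2\pi$. By Lemma \ref{flat}, along a sequence $\theta\to\theta_*$ the point $z(\theta)$ tends to a point $ia$ with $a\geqslant\kappa$, or to infinity.
\begin{itemize}
\item In the first case $U'\to\mp l(a)-\pi i$. The equation $2qU'+i(pz+\theta)=0$ gives $\theta_*=2\pi q$ and $|p|a=2ql(a)<4qa$.
\item In the second case $U'=\pm2iz-\pi i+o(1)$. The equation gives $p=\mp4q$ and $\theta_*=2\pi q$.
\end{itemize}
So $q=1$, $|p|\leqslant4$ and $\theta_*=2\pi$. Conversely, for these slopes $\theta_*\leqslant2\pi$, because $M$ is not hyperbolic. In both cases $A$ and $B$ tend to real numbers, so $V=D(A)+D(B)\to0$.
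\end{proof}

Conjecture \ref{VC} refers to an arbitrary hyperbolic cone metric, so we check that it suffices to consider those above. Call a number $\mathcal V$ \emph{too small} if $\mathcal V\leqslant0$, or if $M$ is hyperbolic and $\mathcal V<\Vol(M)$.

\begin{lemma}\label{compare}
Let $z\in\mathcal D$, with $\re(\varphi\pm z)\leqslant\pi$, be a critical point of $W_\zeta$, where $\zeta\geqslant0$. If $\zeta\in\Theta$, then $z=z(\zeta)$. Otherwise $D(A)+D(B)$ is too small.
\end{lemma}

\begin{proof}
Consider $F_\zeta=F(y,z)-a(pb+\zeta)/(2q)$ on $\{0<\re(y\pm z)\leqslant\pi\}$, as a function of $\xi=(\re y,b)$ and $\eta=(\im y,a)$. By (b), it is concave in $\xi$ and convex in $\eta$, strictly so in the interior. The point $(\xi,\eta)$ given by $(\varphi(z),z)$ is critical, and by (c) its critical value is $D(A)+D(B)$. Let $(\xi_1,\eta_1)$ correspond to $z(\theta)$, where $\theta\in\Theta$. Then
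$$F_\zeta(\xi,\eta)\leqslant F_\zeta(\xi,\eta_1)=F_\theta(\xi,\eta_1)-\frac{\zeta-\theta}{2q}\im z(\theta)\leqslant V(\theta)-\frac{\zeta-\theta}{2q}\im z(\theta).$$
If $\zeta\notin\Theta$, let $\theta$ tend to $2\pi$. If $\zeta=\theta$, both points are interior by Lemma \ref{flat}. Exchanging them shows that equality holds throughout, so they coincide.
\end{proof}

We use two published theorems.
\begin{itemize}
\item (Storm \cite[Section 6]{St}) If a closed $3$-manifold $M$ is hyperbolic, then every hyperbolic cone metric on it with cone angles at most $2\pi$ has volume at least $\Vol(M)$.
\item (Francaviglia \cite{Fr}) Let $\rho$ be a $\mathrm{PSL}(2,\mathbb C)$-representation of the fundamental group of a cusped $3$-manifold. Consider a piecewise smooth equivariant map to $\mathbb H^3$ which, far out in each cusp, is a geodesic cone to an ideal fixed point. Its volume is the sum of the signed volumes of the straightened tetrahedra of any ideal triangulation, degenerate ones counting as zero.
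\end{itemize}

\begin{proposition}\label{all}
Let $q\geqslant0$, and let $g$ be any hyperbolic cone metric on $M$ with singular locus $K$ and cone angle $\theta\in(0,2\pi]$. Then $\theta\in\Theta$. The holonomy of $g$ is the one given by the shapes (\ref{shapes}) at $z(\theta)$, and its volume is $\re\mathcal W(\theta)$. Here $\mathcal W(\theta)=U(\theta)+ip'\theta^2/4$ when $q=0$.
\end{proposition}

\begin{proof}
Normalize the logarithmic holonomy of $g$ by $\Hol(\mu)=i\theta$, so that $\re\Hol(\gamma)<0$. The developing map extends to a map of the knot exterior that sends the boundary into the axis of $K$. Extend it over a cusp by sliding along this axis to the endpoint at which the peripheral multipliers are $e^{\Hol}$. This adds no volume. By Francaviglia's theorem, $\Vol(g)$ is the sum of the straightened volumes.

Since $\Vol(g)>0$, neither edge degenerates. So the shapes define a point of
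$$X=\big\{(A,B)\in(\mathbb C\setminus\{0,1\})^2:(2-A-A^{-1})(2-B-B^{-1})=1\big\},$$
at which $\mathcal V=D(A)+D(B)$ equals $\Vol(g)$. By Storm's theorem, this value is not too small.

Setting $e^{-iz}=e^{\Hol(u)}$ and $e^{i\varphi}=-(1-A)(1-B)$ gives (\ref{shapes}) on all of $X$, with $\cos\varphi=\cos z-\frac12$. In particular $X$ is a smooth connected curve, and $|e^{\Hol(v)}|=|2\sin\frac{\varphi-z}2|^{-4}$. Suppose $A=e^{i\alpha}$ and $B=e^{i\beta}$ with $\re\alpha,\re\beta\in(0,\pi]$, not both equal to $\pi$. Then $4\sin\frac\alpha2\sin\frac\beta2=\pm1$, and the sign is $+$ because both sines have positive real part. So we may take $z=\frac{\beta-\alpha}2\in\mathcal D$ and $\varphi=\varphi(z)$. Note also that if $z$ is real and $\mathcal V>0$, then we may take $|z|<\frac{2\pi}3$ and $\varphi=\varphi(z)$. Indeed, otherwise either $B=\bar A$ and $\mathcal V=0$, or $\varphi=-\varphi(z)$ and $\mathcal V=-U(z)$.

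If $q=0$, then $z$ is real and $z\equiv-\theta$ modulo $2\pi$. The inequality $\re\Hol(\gamma)=-2U'(z)<0$ forces $z<0$. Hence $z=-\theta$, and the claims follow.

Let $q\geqslant1$, and suppose $\im A,\im B>0$. Then $z\in P$ is a critical point of some $W_\zeta$ with $\zeta\equiv\theta$ modulo $2\pi$. Lemma \ref{compare}, applied to $\pm z$, gives $|\zeta|\in\Theta$ and $z=\operatorname{sgn}(\zeta)z(|\zeta|)$. As $\re\Hol(\gamma)=-a/q<0$, we get $\zeta>0$. Hence $\zeta=\theta$.

It remains to exclude that the shapes lie in the closed set
$$Z=\big\{|e^{\Hol(\mu)}|=1,\ \min\{\im A,\im B\}\leqslant0\big\}\subset X.$$
Suppose they do. As $\mathcal V\to0$ at the ends of $X$, the function $\mathcal V$ attains a maximum on $Z$, and this maximum is not too small. At a maximum point one shape has positive imaginary part.

If the other shape is real, it is negative, by the equation of $X$. Then Lemmas \ref{flat} and \ref{compare} show that $\mathcal V$ is too small, a contradiction.

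So the other shape has negative imaginary part, and the point is a local maximum of $\mathcal V$ on $\{\re\Hol(\mu)=0\}$. On $P$ we have $\mathcal V=\re U+a\im U'$ by (c). Differentiating and continuing analytically gives the Schl\"afli formula on $X$:
$$2\,d\mathcal V=\re\Hol(v)\,d\im\Hol(u)-\re\Hol(u)\,d\im\Hol(v).$$
On $\{\re\Hol(\mu)=0\}$ it becomes $2q\,d\mathcal V=-\re\Hol(u)\,d\im\Hol(\mu)$. The function $\Hol(\mu)$ is holomorphic and nonconstant. So this set contains arcs leaving our point along which $\im\Hol(\mu)$ increases, and arcs along which it decreases. Therefore $\re\Hol(u)=0$, and then $\re\Hol(v)=0$. Thus $z$ is real and $U'(z)=0$, which gives $z=0$ and $A=B$. This is again a contradiction.
\end{proof}

Accordingly, we read (\ref{VCS}) at $z(\theta)$ for every hyperbolic cone metric of angle $\theta$.

\section{Asymptotics}\label{Asy}

\subsection{The contour}

Assume $q\geqslant1$, and let
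$$Y_\zeta(z)=\re W_\zeta(z)=\re U(z)-\frac{a(pb+\zeta)}{2q}.$$
This function is continuous on the upper half-strip. It is harmonic in the interior off the \emph{slit} $\{ia:a\geqslant\kappa\}$.

\begin{lemma}\label{contour}
Let $\theta\in\Theta$ be positive. There is a polygonal path $\Gamma$ from $-c$ to $c$ with the following properties.
\begin{enumerate}[(1)]
\item It starts and ends with vertical segments, lies in $\{|b|<\pi,\ a>0\}$ except for its endpoints, and meets the imaginary axis in finitely many points.
\item It passes once through $z(\theta)$, along a horizontal segment, and $Y_\theta<V(\theta)$ at all its other points.
\item Each of its points $ia$ satisfies $a\big(\pi-\frac\theta{2q}\big)<V(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=Y_\theta$, $V=V(\theta)>0$ and $z_0=z(\theta)$. We work in the rectangle $\Pi=\{|b|\leqslant\pi,\ 0\leqslant a\leqslant L\}$, with $L$ large.

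\emph{Step 1: every point of $\partial\Pi$ with $Y<V$ can be joined to $c$ or $-c$ inside $\partial\Pi\cap\{Y<V\}$.} We use Lemma \ref{U}. On the bottom side, $Y$ is a nonincreasing function of $|b|$ that vanishes for $|b|\geqslant\frac{2\pi}3$. On each vertical side, $Y$ is linear and vanishes at the bottom. So it suffices to show that $\{Y\geqslant V\}$ meets the top side in an interval. There, uniformly for $b\neq0$ as $L\to\infty$,
$$Y=L\Big(\pi-\frac\theta{2q}-2|b|-\frac{pb}{2q}\Big)+o(1),\qquad\partial_bY=-L\Big(2\operatorname{sgn}b+\frac p{2q}\Big)+o(1).$$
If $|p|\neq4q$, then $Y$ is monotone along the top, or increases and then decreases. If $|p|=4q$, then $q=1$ and $\theta<2\pi$. In this case $Y>V$ on one half of the top, and $Y$ is monotone on the other half. This completes Step 1.

\emph{Step 2: $Y$ has no local minimum inside $\Pi$.} Off the slit, $Y$ is harmonic and nonconstant. At a point $ia$ with $a>\kappa$, Lemma \ref{U} (4) shows that the right derivative in $b$ is smaller than the left one. At $i\kappa$, the function $Y$ is differentiable with gradient $(-\frac{p\kappa}{2q},\pi-\frac\theta{2q})$. This is nonzero, since $\theta<2\pi$ when $p=0$.

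\emph{Step 3: construction of $\Gamma$.} As $\re W_\theta''(z_0)<0$, the function $Y$ has a strict maximum at $z_0$ on a short horizontal segment, and a strict minimum on a short vertical one. Let $O_1,O_2$ be the components of $\Pi\cap\{Y<V\}$ containing the two halves of the horizontal segment.

Suppose $O_1=O_2$. Then there is a Jordan curve inside $\Pi$, horizontal near $z_0$, on which $Y\leqslant V$. It encloses points just above or just below $z_0$. So the maximum of $Y$ on the enclosed region exceeds $V$, and by harmonicity it is attained on the slit. But on the slit $Y=a(\pi-\frac\theta{2q})$ is nondecreasing. Moving up the slit until we meet the curve gives a contradiction.

Thus $O_1\neq O_2$. By Step 2 both meet $\partial\Pi$. By Step 1, one contains $c$ and the other contains $-c$. Joining the ends of the horizontal segment to $\pm c$ inside these open sets gives (1) and (2).

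For (3), Lemma \ref{U} (3) gives $a(\pi-\frac\theta{2q})\leqslant Y(ia)\leqslant V$. The second inequality is strict unless $ia=z_0$. In that case $a<\kappa$, and the first inequality is strict.
\end{proof}

\subsection{Asymptotics of the Fourier coefficients}

\begin{proposition}\label{Fourier}
Let $q\geqslant1$ and $\theta\in\Theta$.
\begin{enumerate}[(1)]
\item Uniformly for $\zeta$ in a neighborhood of $\theta$, and for a branch of the square root,
$$I(\zeta)=\frac{2\pi\sqrt q}{\sqrt{\tau(\zeta)}}\,e^{\mathcal W(\zeta)/h}\big(1+O(h)\big).$$
The last factor has a complete expansion in powers of $h$, with coefficients analytic in $\zeta$.
\item For each $\delta>0$ there is $\varepsilon>0$ such that $I(\zeta)\lesssim(1+\zeta)^{-2}e^{(V(\theta)-\varepsilon)/h}$ for all $\zeta\geqslant\theta+\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $\theta>0$ and $\zeta\geqslant0$. Since $|\im U'|\leqslant\pi$, (\ref{split}) gives $G\lesssim1$ for $\frac{2\pi}3\leqslant|b|\leqslant\pi$ and $|a|\leqslant2h$. By Cauchy's estimates, $Ge^{ipz^2/(4qh)}$ and its first two derivatives are $\lesssim1$ on the paths from $\pm c+ih$ down to $\pm c$ and on to the ends of the support of $\chi$.

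Extend $\chi$ by $1$ on the vertical segments, and integrate $e^{i\zeta z/(2qh)}$ by parts twice along these paths. Boundary terms occur only at $\pm c+ih$, where this exponential has modulus $e^{-\zeta/(2q)}$. So these paths contribute $\lesssim(1+\zeta)^{-2}$. Let $\Gamma_h$ be the part of $\Gamma$ in $\{a\geqslant h\}$. By Cauchy's theorem,
\begin{equation}\label{deform}
I(\zeta)-\int_{\Gamma_h}\widetilde G\,\mathbf e_\zeta\,dz-\int_{\Gamma_h}(G-\widetilde G)\,\mathbf e_\zeta\,dz\lesssim(1+\zeta)^{-2}.
\end{equation}

To estimate the second integral, cut $\Gamma_h$ at its points on the imaginary axis, the highest of which we call $ia_*$. On either side of the axis, $G-\widetilde G$ is holomorphic and extends continuously to the axis. So each arc can be moved, with its ends fixed, onto $[-c+ih,c+ih]\cup[ih,ia_*]$. By (\ref{split}), the second integral is
$$\lesssim\max_{h\leqslant a\leqslant a_*}\exp\Big(\frac ah\Big(\pi-\frac\zeta{2q}\Big)\Big).$$
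By Lemma \ref{contour} (3), there are $\delta_0,\varepsilon>0$ such that this is $\lesssim e^{-\zeta/(2q)}e^{(V(\theta)-\varepsilon)/h}$ for all $\zeta\geqslant\theta-\delta_0$. The same holds after a small perturbation of $\Gamma$ near $z(\theta)$.

In the first integral, the integrand is $\lesssim e^{Y_\zeta/h}$ by (\ref{split}). Since $a>0$ at $z(\theta)$, the maximum of $Y_{\theta+\delta}=Y_\theta-\delta a/(2q)$ on $\Gamma$ is less than $V(\theta)$. For $\zeta\geqslant\theta+\delta$ we have $Y_\zeta\leqslant Y_{\theta+\delta}-h(\zeta-\theta-\delta)/(2q)$ on $\Gamma_h$. This proves (2).

For $\zeta$ near $\theta$, replace a short horizontal segment of $\Gamma$ about $z(\theta)$ by two segments meeting at $z(\zeta)$. On these, $Y_\zeta(z)\leqslant V(\zeta)-C^{-1}|z-z(\zeta)|^2$. On the rest of $\Gamma$, $Y_\zeta$ stays below $V(\zeta)$ by a fixed amount. Insert the expansion of Proposition \ref{Gexp} on the two segments. Its coefficients are holomorphic, so the saddle point method applies to each term and gives a complete expansion. The leading term is
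$$\sqrt{\frac\pi{h\sin\varphi}}\sqrt{\frac{2\pi h}{-W_\zeta''}}\;e^{\mathcal W(\zeta)/h}=\frac{2\pi\sqrt q}{\sqrt{\tau(\zeta)}}\,e^{\mathcal W(\zeta)/h}$$
by (\ref{Hess}). The other terms in (\ref{deform}) are exponentially smaller, which proves (1).

Now let $\theta=0$. Part (2) follows from the case of a small positive angle, because $V$ is decreasing. For (1), we have $G\lesssim e^{\re U/h}$ on $[-\pi,\pi]$, and $\re U$ has its only maximum there at $0$. Bend the real contour near $0$ through $z(\zeta)$, and use the expansion of $G$ on $\mathcal D_0$ in the same way.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{expansion}}

\begin{proof}[Proof of Theorem \ref{expansion}]
Let $q=0$. By Proposition \ref{formula} and the twist formula, the invariant is a phase times $e^{ip'\theta_r^2/(4h)}r^{-1/2}S(\theta_r)$. Since $U(\theta)>0$, Propositions \ref{SG} and \ref{Gexp} give
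$$r^{-\frac12}S(\theta_r)=\frac{e^{U(\theta_r)/h}}{2\sqrt{\sin\varphi(\theta_r)}}\big(1+O(h)\big),$$
with a complete expansion. As $\tau=-i\sin\varphi$, this is the assertion.

Let $q\geqslant1$ and $\theta<2\pi$. For $k\neq0$ we have $|\theta_r+4\pi k|\geqslant2\pi$. By Proposition \ref{Fourier} (2), the sum of these terms in Proposition \ref{Poisson} is exponentially smaller than $e^{V(\theta_r)/h}$. So is the polynomial error, because $V(\theta)>0$. The term $k=0$ is given by Proposition \ref{Fourier} (1).

Let $\theta=2\pi$, and write $N=N_r$, so that $\theta_r=2\pi-hN$ and $hN\to0$. Now the terms with $k\neq0,-1$ are negligible. The other two contribute $I(2\pi-hN)-I(2\pi+hN)$. We have $\mathcal W'(2\pi)=-\ell/2$ and $\re\ell>0$. So Proposition \ref{Fourier} (1) gives
$$\frac{I(2\pi+hN)}{I(2\pi-hN)}=e^{-N\ell+O(h^2N^3)}\big(1+O(hN)\big)=e^{-N\ell}+O(h).$$
Since $|1-e^{-N\ell}|\geqslant1-e^{-\re\ell}$, the result follows.
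\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{all}, the hypothesis of Conjecture \ref{VC} forces $\theta\in\Theta$ and determines the right side of (\ref{limit}). For $\theta\in\Theta$, formula (\ref{limit}) follows from Theorem \ref{expansion}. Indeed, $\tau$ is continuous and nonzero, $\epsilon_r$ is bounded away from $0$ and $\infty$, and $\frac{4\pi}r\log\omega_r\to j_1\pi^2i$.

Let $\theta\notin\Theta$. If $q=0$, Proposition \ref{SG} and (\ref{split}) bound the invariant by a polynomial in $r$ times $e^{\re U(\min\{\theta_r,\pi\})/h}$. Here $\re U(\min\{\theta_r,\pi\})\to0$. If $q\geqslant1$, then $\theta=2\pi$, and $|\theta_r+4\pi k|\geqslant\theta_r$ for all $k$. For each $\theta_1<2\pi$, Propositions \ref{Poisson} and \ref{Fourier} (2) show that the upper limit is at most $V(\theta_1)$. By Proposition \ref{exist}, $V(\theta_1)\to0$ as $\theta_1\to2\pi$.
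\end{proof}

\begin{remark}\label{torsion}
Porti \cite{P} computed the adjoint torsion of the figure-$8$ knot complement with respect to $v$ to be $\pm(4\cos z-1)$. By his change of curves formula and (\ref{U'}), the torsion with respect to $\mu$ is
$$\pm(4\cos z-1)\frac{d\Hol(\mu)}{d\Hol(v)}=\pm\tau.$$
The asymptotic expansion conjecture of \cite{WY3} uses the angle $|2\pi-4\pi m/r|$, which differs from $\theta_r$ by $h$. Since $\mathcal W'=\Hol(\gamma)/2$, this shift produces its factor $e^{\pm\Hol(\gamma)/2}$. So for $\theta<2\pi$, Theorem \ref{expansion} also proves that conjecture for all figure-$8$ pairs, up to the constant factor $\frac12$ of our normalization.
\end{remark}

\end{document}
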